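\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title[Squaring and Change of Base]{The Squaring Operation and Change of the Base Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\Sq}{\opn{Sq}}
\newcommand{\Rect}{\opn{Rect}}
\newcommand{\RHom}{\opn{RHom}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\Tor}{\opn{Tor}}
\newcommand{\Spec}{\opn{Spec}}
\newcommand{\AQ}{\opn{AQ}}
\newcommand{\bc}{\opn{bc}}
\newcommand{\ev}{\opn{ev}}
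\newcommand{\HH}{\opn{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dbf}{\mathsf{D}^{\mathrm{b}}_{\mathrm{f}}}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}[1]{\otimes^{\mathrm{L}}_{#1}}
\newcommand{\til}[1]{\tilde{#1}}
\newcommand{\iso}{\xrightarrow{\simeq}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\begin{abstract}
Yekutieli proved that the squaring operation $\Sq_{B/A}$, attached to a homomorphism $A \to B$ of nonpositive commutative DG rings, does not depend on resolutions. In particular it does not change when the base $A$ is replaced by the source of a quasi-isomorphism $K \to A$. We determine how far this hypothesis on $K \to A$ can be relaxed.

We first extend the existence and trace functoriality theorems to unbounded DG rings and, with a twist, to arbitrary homomorphisms of the base. Our main result concerns an essentially finite type homomorphism $K \to A$ of noetherian rings, with no assumption on its flat dimension. It gives a necessary and sufficient condition, in terms of Andr\'e-Quillen homology, for the squares relative to $K$ and to $A$ to agree up to an invertible twist. The answer depends on the characteristic. For bounded complexes with finitely generated cohomology the criterion is valid over all noetherian rings. For arbitrary DG modules it is valid when $A$ is quasi-excellent of finite dimension, and an example shows that it fails for some noetherian rings.
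\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
\numberwithin{equation}{subsection}

\subsection{Background: Squares and their Resolutions}
In this paper a \emph{DG ring} is $\Z$-graded and strongly commutative: it is graded-commutative, and its odd elements have square zero. Differentials have degree $1$. We do not ask DG rings to be nonpositive. A \emph{pair} $B/A$ is a homomorphism $A \to B$ of DG rings. A morphism of pairs $w/v : B'/A' \to B/A$ consists of compatible homomorphisms $v : A' \to A$ and $w : B' \to B$. A \emph{K-flat resolution} of $B/A$ is a morphism $\til{B}/\til{A} \to B/A$ made of two quasi-isomorphisms, with $\til{B}$ K-flat over $\til{A}$. Such a resolution attaches to $M \in \D(B)$ the object
\begin{equation} \label{eqn:sq}
\Sq^{\til{B}/\til{A}}_{B/A}(M) := \RHom_{\til{B} \ot_{\til{A}} \til{B}} (B, M \Lot{\til{A}} M) \in \D(B) .
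\end{equation}
Yekutieli and Zhang \cite{YZ} introduced this formula in order to define the rigid dualizing complexes of Van den Bergh \cite{VdB1} over a base that is not a field.

The main theorems of \cite{Ye1} concern nonpositive DG rings. The first one \cite[Theorem 0.3.4]{Ye1} identifies all the objects (\ref{eqn:sq}) with a single object $\Sq_{B/A}(M)$, the \emph{square} of $M$. The second one \cite[Theorem 0.3.5]{Ye1} makes the square functorial in $B$. Both are deduced from \cite[Theorem 0.3.3]{Ye1}. That theorem was printed for all morphisms of pairs $w/v$, and was later restricted by its author \cite{Ye2} to the case where $v$ is a quasi-isomorphism.

Two questions remain. What is the functoriality for other $v$? And which bases can be used in formula (\ref{eqn:sq}), apart from those quasi-isomorphic to $A$?

\subsection{Functoriality for All Morphisms of Pairs}
For a homomorphism of DG rings $K \to A$ we write
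\[ \Theta_{A/K} := \Sq_{A/K}(A) \in \D(A) . \]

\begin{thm}[Existence and Functoriality] \label{thm:A}
Let $B/A$ be a pair of DG rings, and let $M \in \D(B)$.
\begin{enumerate}
\item There is an object $\Sq_{B/A}(M) \in \D(B)$, with isomorphisms to all the objects \textup{(\ref{eqn:sq})} that commute with morphisms of resolutions. These data are unique up to a unique isomorphism.
\item Every morphism of pairs $w/v : B'/A' \to B/A$, together with a morphism $\theta : M \to M'$ in $\D(B')$, induces a morphism
\[ \Sq_{w/v}(\theta) : \Theta_{A/A'} \Lot{A} \Sq_{B/A}(M) \to \Sq_{B'/A'}(M') \]
in $\D(B')$. These morphisms respect composition. If $v$ is a quasi-isomorphism, then $\Theta_{A/A'} \cong A$ canonically, and $\Sq_{w/v}(\theta)$ is computed by any K-flat resolution of $w/v$.
\end{enumerate}
\end{thm}

The precise statements are Theorems \ref{thm:exist} and \ref{thm:twisted}. Without a twist there is no such functoriality (Example \ref{exa:untwisted}).

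\subsection{Independence of the Base}
For homomorphisms $K \to A \to B$, Theorem \ref{thm:A} provides the \emph{change of base morphism}
\begin{equation} \label{eqn:bc}
\Theta_{A/K} \Lot{A} \Sq_{B/A}(M) \to \Sq_{B/K}(M) .
\end{equation}
We want to know when $\Theta_{A/K}$ is invertible for the derived tensor product, and (\ref{eqn:bc}) is always an isomorphism.

Let $K \to A$ be an essentially finite type homomorphism of noetherian rings. For $\p \in \Spec A$ with residue field $k(\p)$, let $\beta_i(\p)$ be the dimension of the Andr\'e-Quillen homology $\AQ_i(A/K; k(\p))$. Put $\omega(i) := i + 1$ for even $i$, and $\omega(i) := -i$ for odd $i$.

\begin{dfn} \label{dfn:adm}
The homomorphism $K \to A$ is \emph{admissible} if these conditions hold.
\begin{enumerate}
\item[(a)] There is an integer $m$ such that $\beta_i(\p) = 0$ for all $i > m$ and all $\p$. Moreover $\beta_2(\p) = 0$ whenever $k(\p)$ has positive characteristic.
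\item[(b)] For every $\p$ and every even $i \geq 2$, the map $\AQ_i(k/K; k) \to \AQ_i(k/A; k)$ is surjective, where $k = k(\p)$.
\item[(c)] The function $\delta(\p) := \sum_{i \geq 0} \omega(i) \beta_i(\p)$ is locally constant on $\Spec A$.
\end{enumerate}
\end{dfn}

The first half of (a) says that the cotangent complex is perfect. Our main theorem is the following.

\begin{thm}[Independence of the Base] \label{thm:B}
Let $K \to A$ be an essentially finite type homomorphism of noetherian rings. Consider these conditions.
\begin{enumerate}
\item[(i)] $K \to A$ is admissible.
\item[(ii)] $\Theta_{A/K}$ is invertible, and \textup{(\ref{eqn:bc})} is an isomorphism for every essentially finite type $A$-ring $B$ and every $M \in \Dbf(B)$.
\item[(iii)] $\Theta_{A/K}$ is invertible, and \textup{(\ref{eqn:bc})} is an isomorphism for every DG $A$-ring $B$ and every $M \in \D(B)$.
\item[(iv)] For some invertible $L \in \D(A)$, the functors $\Sq_{A/K}$ and $L \Lot{A} \Sq_{A/A}$ on $\D(A)$ are isomorphic.
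\end{enumerate}
Then \textup{(i)} $\Leftrightarrow$ \textup{(ii)} $\Leftarrow$ \textup{(iii)} $\Leftrightarrow$ \textup{(iv)}. If $A$ is quasi-excellent of finite Krull dimension, or more generally if $\Dbf(A)$ has a strong generator, then all four conditions are equivalent. Under \textup{(i)} one has $(\Theta_{A/K})_{\p} \cong A_{\p}[-\delta(\p)]$ for all $\p$.
\end{thm}

Here $\Dbf$ denotes complexes with bounded and finitely generated cohomology. The theorem is the combination of Theorems \ref{thm:tame}, \ref{thm:suff} and \ref{thm:nec}. The implication (i) $\Rightarrow$ (iii) is false for some one-dimensional noetherian domains $A$; see Example \ref{exa:bad}.

Thus, for $A$ quasi-excellent of finite dimension, a K-flat resolution of $B$ over $K$ computes $\Sq_{B/A}$ for all $B$ exactly when $K \to A$ is admissible and $\Theta_{A/K} \cong A$. Such a homomorphism can be far from a quasi-isomorphism. If $k$ is a field of characteristic $0$ and $K = k[x,s,t]/(x^2) \to k$, then $\Sq_{B/K} \cong \Sq_{B/k}$ for every DG $k$-ring $B$. In positive characteristic this fails, even up to a twist. Section \ref{sec:examples} makes admissibility explicit when $K$ or $A$ is regular, when the flat dimension is finite, and when the closed points have positive characteristic.

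\subsection{On the Proofs}
Theorem \ref{thm:A} is formal once there is a functorial K-flat resolution. No noncommutative DG rings are needed.

For the sufficiency of admissibility we build $A$, locally, by adjoining finitely many variables. An even variable has a perfect diagonal. An odd variable does not, and the failure of (\ref{eqn:bc}) is then measured by an inverse limit along a cohomology operator. Conditions (b) and (c) make this operator vanish on all residue fields, and from this we deduce that it is nilpotent.

For the necessity we compute the square of a residue field, using the structure of the Tor algebras of local rings. This gives the conditions at each prime separately. The cotangent complex is not known in advance to be bounded, so a further argument is needed to get the uniform bound in (a).

For general homomorphisms of DG rings we prove the abstract criterion in Theorem \ref{thm:tame}. We have an explicit criterion only in the setting of Theorem \ref{thm:B}.

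\subsection{Discussion of Related Papers}
For rings, the independence of resolutions was first proved in \cite[Theorem 3.2]{AILN}. The unbounded case of Theorem \ref{thm:A}(1) could also be extracted from the theory of $E_\infty$-rings \cite{Lu}. We include a short proof by the standard device of functorial replacement.

The morphism (\ref{eqn:bc}) is a special case of the cup product of \cite{YZ} and \cite{OSY}. Those papers prove that the cup product is an isomorphism under certain finiteness hypotheses. When $A$ is perfect over $A \Lot{K} A$, the argument is the one behind Van den Bergh duality \cite{VdB2}. As far as we know, no necessary and sufficient condition was available.

Surjections of local rings whose kernel is generated by a regular sequence, linearly independent in $\m/\m^2$, were studied by Iyengar, Letz, Liu and Pollitz \cite{ILLP} under the name \emph{exceptional complete intersections}. They relate this property to the action of Hochschild cohomology on the residue field. Step 1 of Proposition \ref{prop:model} is a version of this for odd variables of any degree, and we borrow their adjective. The cohomology operators go back to Gulliksen \cite{Gu}. Our nilpotence argument follows the pattern of Hopkins' tensor nilpotence theorem \cite{Hp}. The first assertion of Lemma \ref{lem:gor} is an algebraic form of the Gorenstein property of spaces with finite dimensional rational homotopy \cite{FHT}. The results we use on Andr\'e-Quillen homology and Tor algebras are stated as (F1)--(F6) in Sections \ref{sec:suff} and \ref{sec:nec}.

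\section{Functorial Resolutions and Rectangles} \label{sec:rect}
\numberwithin{equation}{section}

Restriction functors are omitted from the notation. We use freely that a quasi-isomorphism of DG rings induces an equivalence of derived categories, compatible with $\ot^{\mathrm{L}}$ and $\RHom$; see \cite[Section 2]{Ye1}.

A chain $A_0 \to \cdots \to A_n$ of DG rings is \emph{K-flat} if each term is K-flat over the previous one. A \emph{K-flat resolution} of a chain is a termwise quasi-isomorphism to it from a K-flat chain.

\begin{lem} \label{lem:Q}
There is an endofunctor $Q$ of the category of chains of length $n$, with a natural transformation $Q \to \id$, all of whose components are K-flat resolutions.
\end{lem}

\begin{proof}
Let $s : R \to B$ be a homomorphism. For every $i \in \Z$, every cocycle $z \in R^{i+1}$ and every $b \in B^i$ with $\d b = s(z)$, adjoin to $R$ a strongly commutative variable $x$ of degree $i$. Put $\d x := z$ and $s(x) := b$. The resulting DG ring $R^+$ is a semi-free DG $R$-module, as one sees from the filtration by polynomial degree.

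Given $A \to B$, let $Q_A(B)$ be the union of $A \subseteq A^+ \subseteq A^{++} \subseteq \cdots$. It is K-flat over $A$ and functorial in the pair. Every cocycle of $B$ lifts to a cocycle of $A^+$. Every cocycle whose image in $B$ is a coboundary becomes a coboundary at the next stage. So $Q_A(B) \to B$ is a quasi-isomorphism. For a chain, take $\til{A}_0 := A_0$ and $\til{A}_j := Q_{\til{A}_{j-1}}(A_j)$.
\end{proof}

Let $R = \til{B}/\til{A}$ be a K-flat resolution of $B/A$, and let $M, N \in \D(B)$. The object $M \Lot{\til{A}} N$ of $\D(\til{B} \ot_{\til{A}} \til{B})$ is computed by replacing $M$ or $N$ with a DG $\til{B}$-module that is K-flat over $\til{A}$. As in \cite{Ye1} we define the \emph{rectangle}
\[ \Rect^R(M,N) := \RHom_{\til{B} \ot_{\til{A}} \til{B}}(B, M \Lot{\til{A}} N) \in \D(B) . \]
Composition with the counit $\Rect^R(M,N) \to M \Lot{\til{A}} N$ gives a bijection
\begin{equation} \label{eqn:rep}
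\Hom_{\D(B)} \bigl( L, \Rect^R(M,N) \bigr) \cong \Hom_{\D(\til{B} \ot_{\til{A}} \til{B})} (L, M \Lot{\til{A}} N)
\end{equation}
for every $L \in \D(B)$.

Let $w/v : B'/A' \to B/A$ be a morphism in which $v$ is a quasi-isomorphism. Let $f : R' = \til{B}'/\til{A}' \to R$ be a morphism of K-flat resolutions above it, and let $\theta : M \to M'$ and $\eta : N \to N'$ be morphisms in $\D(B')$. By (\ref{eqn:rep}) for $R'$, the composite
\[ \Rect^R(M,N) \to M \Lot{\til{A}} N \xleftarrow{\simeq} M \Lot{\til{A}'} N \xrightarrow{\theta \ot \eta} M' \Lot{\til{A}'} N' \]
defines a morphism $\Rect^f(\theta,\eta) : \Rect^R(M,N) \to \Rect^{R'}(M',N')$ in $\D(B')$. Again by (\ref{eqn:rep}), these morphisms respect composition and identities. If $w$ is a quasi-isomorphism too, then so is $\til{B}' \ot_{\til{A}'} \til{B}' \to \til{B} \ot_{\til{A}} \til{B}$, and hence $\Rect^f := \Rect^f(\id,\id)$ is an isomorphism.

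\begin{thm}[Existence of Rectangles] \label{thm:exist}
There are objects $\Rect_{B/A}(M,N)$, isomorphisms $\rho^R : \Rect_{B/A}(M,N) \iso \Rect^R(M,N)$ for all K-flat resolutions $R$, and morphisms
\[ \Rect_{w/v}(\theta,\eta) : \Rect_{B/A}(M,N) \to \Rect_{B'/A'}(M',N') \]
for all $w/v$ with $v$ a quasi-isomorphism, such that
\[ \rho^{R'} \circ \Rect_{w/v}(\theta,\eta) = \Rect^f(\theta,\eta) \circ \rho^R \]
for every $f : R' \to R$ above $w/v$. The morphisms $\Rect_{w/v}(\theta,\eta)$ respect composition and identities. These data are unique up to a unique isomorphism.
\end{thm}

\begin{proof}
Put $\Rect_{B/A} := \Rect^{Q(B/A)}$ and $\Rect_{w/v}(\theta, \eta) := \Rect^{Q(w/v)}(\theta, \eta)$. A morphism $f$ gives a commutative diagram
\[ \xymatrix@C=8ex@R=4ex{
R' \ar[d]_{f} & Q(R') \ar[l]_{a_{R'}} \ar[r]^-{b_{R'}} \ar[d]^{Q(f)} & Q(B'/A') \ar[d]^{Q(w/v)} \\
R & Q(R) \ar[l]_{a_R} \ar[r]^-{b_R} & Q(B/A) } \]
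whose rows consist of morphisms of K-flat resolutions of $B'/A'$ and of $B/A$. Define $\rho^R := (\Rect^{a_R})^{-1} \circ \Rect^{b_R}$. The required equality is read off the diagram. Uniqueness holds because the bottom row connects every resolution to $Q(B/A)$.
\end{proof}

We put $\Sq_{B/A}(M) := \Rect_{B/A}(M,M)$. This proves Theorem \ref{thm:A}(1). The resolutions of \cite{Ye1} are among ours, so for nonpositive pairs we recover the square and the trace morphisms of that paper. The bifunctor $\Rect_{B/A}$ is symmetric, it is triangulated in each variable, and $\Rect_{A/A}(M,N) = M \Lot{A} N$.

\section{The Change of Base Morphism} \label{sec:bc}

Let $K \to A \to B$ be a K-flat chain, and let $M, N \in \D(B)$. Write $E := A \ot_K A$, $\Theta := \Theta_{A/K} = \RHom_E(A,E)$ and $X := M \Lot{K} N$. Then
\begin{equation} \label{eqn:square}
A \Lot{E} (B \ot_K B) = B \ot_A B \quad \text{and} \quad A \Lot{E} X = M \Lot{A} N .
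\end{equation}
So the counit $\Theta \to E$ induces a morphism
\[ \kappa : \Theta \Lot{A} (M \Lot{A} N) = \Theta \Lot{E} X \to X \]
in $\D(B \ot_K B)$. Precomposing with the counit of $\Rect_{B/A}(M,N)$, and using (\ref{eqn:rep}), we obtain a morphism
\[ \bc_{A/K} : \Theta \Lot{A} \Rect_{B/A}(M,N) \to \Rect_{B/K}(M,N) \]
in $\D(B)$. The construction uses only counits and (\ref{eqn:square}). It therefore commutes with the morphisms of Theorem \ref{thm:exist}, for any morphism of K-flat chains that is a quasi-isomorphism on the first two terms. For an arbitrary chain we define $\bc_{A/K}$ by means of $Q$. The zigzag in the proof of Theorem \ref{thm:exist} shows that any K-flat resolution of the chain gives the same morphism. For $M = N$ this is (\ref{eqn:bc}).

When $B = A$ we denote $\bc_{A/K}$ by
\[ \ev_{M,N} : \Theta \Lot{A} M \Lot{A} N \to \Rect_{A/K}(M,N) . \]
It is the usual tensor evaluation morphism $\RHom_E(A,E) \Lot{E} X \to \RHom_E(A,X)$.

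\begin{lem} \label{lem:assoc}
Let $K_0 \to K \to A \to B$ be a chain, and let
$\mu : \Theta_{K/K_0} \Lot{K} \Theta_{A/K} \to \Theta_{A/K_0}$
be the morphism $\bc_{K/K_0}$ for the pair of $A$-modules $(A,A)$. Then
\[ \bc_{K/K_0} \circ (\id \ot \bc_{A/K}) = \bc_{A/K_0} \circ (\mu \ot \id) . \]
\end{lem}

\begin{proof}
We may assume that the chain is K-flat. Put $E_0 := K \ot_{K_0} K$, $E_1 := A \ot_{K_0} A$ and $X_0 := M \Lot{K_0} N$. Under (\ref{eqn:rep}), $\mu$ corresponds to
\[ \Theta_{K/K_0} \Lot{K} \Theta_{A/K} \to \Theta_{K/K_0} \Lot{K} (A \ot_K A) = \Theta_{K/K_0} \Lot{E_0} E_1 \to E_1 . \]
The functor $- \Lot{E_1} X_0$ turns these two arrows into $\id \ot \kappa_{A/K}$ and $\kappa_{K/K_0}$. It turns their composite into $\kappa_{A/K_0} \circ (\mu \ot \id)$. Now precompose with the counit of $\Rect_{B/A}(M,N)$ and use (\ref{eqn:rep}).
\end{proof}

For an arbitrary morphism $w/v : B'/A' \to B/A$ and $\theta : M \to M'$, define
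\[ \Sq_{w/v}(\theta) := \Rect_{w/\id_{A'}}(\theta,\theta) \circ \bc_{A/A'} . \]

\begin{thm}[Twisted Functoriality] \label{thm:twisted}
Given also $w'/v' : B''/A'' \to B'/A'$ and $\theta' : M' \to M''$, we have
\[ \Sq_{w'/v'}(\theta') \circ \bigl( \id \ot \Sq_{w/v}(\theta) \bigr) = \Sq_{ww'/vv'}(\theta' \theta) \circ (\mu \ot \id) \]
on $\Theta_{A'/A''} \Lot{A'} \Theta_{A/A'} \Lot{A} \Sq_{B/A}(M)$. If $v$ is a quasi-isomorphism, then $\Theta_{A/A'} \cong A$ canonically, and $\Sq_{w/v}(\theta) = \Rect_{w/v}(\theta,\theta)$.
\end{thm}

\begin{proof}
Move $\bc_{A'/A''}$ past $\Rect_{w/\id}(\theta,\theta)$ by naturality, and apply Lemma \ref{lem:assoc}. For the last claim, suppose $K \to A$ is a K-flat quasi-isomorphism. Then $\Theta \to E \to A$ are isomorphisms in $\D(E)$, and $\kappa$ is inverse to $M \Lot{K} N \to M \Lot{A} N$.
\end{proof}

\begin{exa} \label{exa:untwisted}
Let $k$ be a field. The homomorphisms $k \to k[x] \to k$, $x \mapsto 0$, give morphisms of pairs $k/k \to k/k[x] \to k/k$ whose composite is the identity. The DG ring $k \Lot{k[x]} k$ is an exterior algebra on one generator of degree $-1$, so $\Sq_{k/k[x]}(k) \cong k[1]$. The identity of $\Sq_{k/k}(k) = k$ does not factor through $k[1]$. Hence the square is not functorial for all morphisms of pairs unless it is twisted.
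\end{exa}

\begin{dfn}
An object $M \in \D(A)$ is \emph{tame over $K$} if the functor $\Rect_{A/K}(M,-)$ commutes with arbitrary direct sums.
\end{dfn}

If $A$ is perfect over $A \Lot{K} A$, then every object is tame.

\begin{lem} \label{lem:tame}
Let $K \to A \to B$ be a chain.
\begin{enumerate}
\item If $A$ and $M \in \D(A)$ are tame over $K$, then $\ev_{M,N}$ is an isomorphism for all $N \in \D(A)$.
\item Let $M, N \in \D(B)$. If $\Theta_{A/K}$ is invertible and $\ev_{M,N}$ is an isomorphism, then $\bc_{A/K}$ is an isomorphism for $(M,N)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider a morphism of triangulated functors on $\D(A)$, both of which commute with direct sums. If it is an isomorphism at $A$, then it is an isomorphism. Now $\ev_{A,A}$ is the identity, and $\Rect_{A/K}(-,A)$ commutes with direct sums by symmetry. So $\ev_{M,A}$ is an isomorphism. Apply the same principle to $\ev_{M,-}$.

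(2) We may assume that the chain is K-flat. Let
\[ \kappa' : \Theta \Lot{A} M \Lot{A} N \to \RHom_{B \ot_K B}(B \ot_A B, X) \]
be the morphism in $\D(B \ot_A B)$ adjoint to $\kappa$. By (\ref{eqn:square}) its restriction to $\D(A)$ is $\ev_{M,N}$, so it is an isomorphism. The morphism $\bc_{A/K}$ is the composite of
\[ \Theta \Lot{A} \RHom_{B \ot_A B}(B, M \Lot{A} N) \to \RHom_{B \ot_A B}(B, \Theta \Lot{A} M \Lot{A} N) \]
and $\RHom_{B \ot_A B}(B, \kappa')$. The displayed arrow is an isomorphism, since an invertible object is perfect.
\end{proof}

\begin{thm} \label{thm:tame}
Let $K \to A$ be any homomorphism of DG rings. Each of the conditions \textup{(iii)} and \textup{(iv)} of Theorem \textup{\ref{thm:B}} is equivalent to:
\begin{enumerate}
\item[(v)] $\Theta_{A/K}$ is invertible, and every object of $\D(A)$ is tame over $K$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lem:tame} gives (v) $\Rightarrow$ (iii), and taking $B = A$ gives (iii) $\Rightarrow$ (iv).

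Assume (iv). Evaluating at $A$ shows that $\Theta_{A/K} \cong L$. Let $e_1, e_2$ be the two idempotents of $M \oplus N$. The image of the idempotent $\id - \Sq_{A/K}(e_1) - \Sq_{A/K}(e_2)$ is $\Rect_{A/K}(M,N) \oplus \Rect_{A/K}(N,M)$. An isomorphism of functors preserves this construction. So $\Rect_{A/K}(M,-)$ is a direct summand of the functor $(L \Lot{A} M \Lot{A} -)^{\oplus 2}$, and it commutes with direct sums.
\end{proof}

\section{Adjoining Finitely Many Variables} \label{sec:variables}

Square brackets denote the adjunction of strongly commutative variables; so an odd variable has square zero. We write $Y_i$ for the variables of degree $-i$ in a graded set $Y$.

\begin{lem} \label{lem:one}
Let $P$ be a ring, and let $\Lambda := P[\xi]$, where $\xi$ has degree $-i$ and $\d \xi = 0$. Let $E$ be a K-flat DG $\Lambda$-ring, and put $\bar{E} := E/\xi E$.
\begin{enumerate}
\item If $i$ is even, then $\bar{E}$ is perfect over $E$, and $\RHom_E(\bar{E},E) \cong \bar{E}[-i-1]$ in $\D(\bar{E})$.
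\item Let $i$ be odd, and let $X$ be a DG $E$-module in which the kernel of $\xi$ is $\xi X$. Put $\bar{X} := X/\xi X$, so that $\xi X \cong \bar{X}[i]$. Let $\partial : \HH^n(\bar{X}) \to \HH^{n+i+1}(\bar{X})$ be the connecting map of $0 \to \xi X \to X \to \bar{X} \to 0$. Let $C$ be the cone of the morphism
\begin{equation} \label{eqn:norm}
\bar{X}[i] \cong \Hom_E(\bar{E},X) \to \RHom_E(\bar{E},X)
\end{equation}
in $\D(\bar{E})$. There are exact sequences
\[ 0 \to {\varprojlim_s}^1 \HH^{n-1-s(i+1)}(\bar{X}) \to \HH^n(C) \to \varprojlim_s \HH^{n-s(i+1)}(\bar{X}) \to 0 , \]
with transition maps $\pm \partial$. In particular \textup{(\ref{eqn:norm})} is an isomorphism if, for every $n$, some power of $\partial$ with target $\HH^n(\bar{X})$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\bar{E} = P \Lot{\Lambda} E$. In case (1), $P$ is the cone of $\xi : \Lambda[i] \to \Lambda$. So $P$ is perfect and $\RHom_{\Lambda}(P,\Lambda) \cong P[-i-1]$. Now change the base to $E$.

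In case (2), the standard semi-free resolution of $P$ over $\Lambda$ identifies $\RHom_E(\bar{E},X) = \RHom_{\Lambda}(P,X)$ with $\prod_{j \geq 0} X u^j$. Here $u$ has degree $i+1$, and the differential is $\d + u \xi$. Thus $C$ is quasi-isomorphic to the limit of the surjective tower of complexes
\[ C_s := (X/\xi X) \oplus X u \oplus \cdots \oplus X u^s . \]
The class of the top coefficient defines a surjection $C_s \to \bar{X} u^s$. For $s \geq 1$ its kernel is the total complex of the finite exact sequence
\[ 0 \to X/\xi X \xrightarrow{\xi} X \xrightarrow{\xi} \cdots \xrightarrow{\xi} \xi X \to 0 . \]
Hence $\HH^n(C_s) = \HH^{n-s(i+1)}(\bar{X})$. A cocycle $\sum_j x_j u^j$ of $C_{s+1}$ satisfies $\d x_{s+1} = - \xi x_s$, so the transition maps are $\pm \partial$. The claim is now the Milnor sequence.
\end{proof}

Let $P \to A$ be a surjection of noetherian rings. We use the same letter for a prime of $A$ and its preimage in $P$. A \emph{finite model} of $A/P$ is a quasi-isomorphism $P[Y] \to A$ of DG $P$-rings, where $Y = \{ y_1, \ldots, y_r \}$ consists of variables of negative degrees. We list them by nonincreasing degree, so each $P_j := P[y_1, \ldots, y_j]$ is a DG subring.

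\begin{dfn}
A finite model is \emph{exceptional} if the following holds for every $\p \in \Spec A$. There is a semi-free extension $T$ of $P_{\p}[Y]$, with a quasi-isomorphism of DG $P_{\p}[Y]$-rings $\epsilon : T \to k(\p)$, such that for every odd variable $y_j$ there is a homogeneous $P$-linear derivation $\lambda : T \to k(\p)$ satisfying
\[ \lambda \circ \d = 0, \qquad \lambda(y_j) = 1, \qquad \lambda(y_l) = 0 \ \text{ for } l < j . \]
\end{dfn}

Recall that an object $G$ of a triangulated category is a \emph{strong generator} if every object is obtained from $G$ by shifts, finite direct sums, direct summands and a uniformly bounded number of cones. By \cite[Main Theorem]{Ao}, $\Dbf(A)$ has a strong generator when $A$ is quasi-excellent of finite Krull dimension.

\begin{prop} \label{prop:model}
Assume $A/P$ has an exceptional finite model $P[Y]$, and put $\delta := \sum_i \omega(i) \cdot \# Y_i$. Then $\Theta_{A/P} \cong A[-\delta]$, and every $M \in \Dbf(A)$ is tame over $P$. If $\Dbf(A)$ has a strong generator, then every $M \in \D(A)$ is tame over $P$.
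\end{prop}

\begin{proof}
Let $M$ be as in either assertion. Fix $j$, and write $R := P_{j-1}$ and $S := P_j = R[y]$, with $y$ of degree $-i$. We claim that
\begin{equation} \label{eqn:claim}
\Theta_{S/R} \cong S[-\omega(i)], \text{ and both $S$ and $M$ are tame over $R$ as objects of $\D(S)$.}
\end{equation}
Granting this, Lemma \ref{lem:tame} for the chain $R \to S \to A$ gives
\[ \Rect_{A/R}(M,N) \cong \Rect_{A/S}(M,N)[-\omega(i)] , \]
naturally in $N \in \D(A)$. Since $P_r \to A$ is a quasi-isomorphism, we get $\Rect_{A/P}(M,N) \cong (M \Lot{A} N)[-\delta]$, naturally in $N$. This implies the proposition.

The element $\xi := y \ot 1 - 1 \ot y$ is a cocycle, and $S \ot_R S = S \ot_P P[\xi]$ is K-flat over $P[\xi]$. For even $i$ the claim follows from Lemma \ref{lem:one}(1). Let $i$ be odd. For every DG $S$-module $V$ there is an exact sequence
\begin{equation} \label{eqn:chi}
0 \to V[i] \xrightarrow{\iota} S \ot_R V \to V \to 0 , \qquad \iota(v) = y \ot v - 1 \ot y v .
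\end{equation}
It defines a morphism $\chi_V : V \to V[i+1]$ in $\D(S)$. This morphism is natural in $V \in \D(S)$ and commutes with shifts up to sign. If $V' \to V \to V''$ is a distinguished triangle with $\chi_{V'}^a = 0$ and $\chi_{V''}^b = 0$, then $\chi_V^b$ factors through a shift of $V'$. Hence $\chi_V^{a+b} = 0$.

\medskip \noindent
\emph{Step 1: $\chi_k = 0$ for every residue field $k = k(\p)$ of $A$.}
Take $T$, $\epsilon$ and $\lambda$ as in the definition, for the variable $y$. Since $\lambda$ vanishes on $R$, it is a homomorphism of DG $R$-modules $T \to k[i]$. It extends to a homomorphism of DG $S$-modules $S \ot_R T \to k[i]$. We have $\lambda(yt) = \epsilon(t)$, and $y$ acts by zero on $k$. So the composite of this extension with $\iota$ is $\pm \epsilon$, a quasi-isomorphism. Thus $\iota$ is a split monomorphism in $\D(S)$ for $V = T \cong k$, and $\chi_k = 0$.

\medskip \noindent
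\emph{Step 2: $\chi_V$ is nilpotent for every $V \in \Dbf(A)$.}
The objects with this property form a thick subcategory, so it is enough to treat $V = A/\p$. By noetherian induction we may assume the statement for all finitely generated modules with smaller support. Over $S$ the module $V$ has a bounded above semi-free resolution with finitely many basis elements in each degree. Therefore
\[ \Hom_{\D(S)}(V, V[i+1])_{\p} = \Hom_{\D(S)}(V, k(\p)[i+1]) . \]
By Step 1 and naturality, $\chi_V$ maps to zero in this group. So $g \chi_V = 0$ for some $g \in P \setminus \p$. By induction, $\chi^n_{V/gV} = 0$ for some $n$. The triangle $V \xrightarrow{g} V \to V/gV$ shows that $\chi_V^n$ is a multiple of $g$. Hence $\chi_V^{n+1} = 0$.

\medskip \noindent
\emph{Step 3: proof of \textup{(\ref{eqn:claim})}.}
Let $N$ be a semi-free DG $S$-module, and put $X := M \ot_R N$. Tensoring (\ref{eqn:chi}) for $V = M$ with $N$ shows that $X$ satisfies the hypothesis of Lemma \ref{lem:one}(2). Here $\bar{X} = M \ot_S N$ and $\partial = \pm \HH(\chi_M \ot \id_N)$.

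If $M \in \Dbf(A)$, then $\partial$ is nilpotent by Step 2. Suppose $\Dbf(A)$ has a strong generator. By Step 2 and the estimate for triangles, there is a single $n$ with $\chi_V^n = 0$ for all $V \in \Dbf(A)$. An arbitrary $M \in \D(A)$ may be taken semi-free over $A$. It is then the filtered union of its finite semi-free subcomplexes. The map $\partial$ commutes with filtered colimits in $M$, so again $\partial^n = 0$.

In both cases Lemma \ref{lem:one}(2) gives $\Rect_{S/R}(M,N) \cong (M \ot_S N)[i]$, naturally in $N$. So $M$ is tame. The same argument applies to $S$, for which (\ref{eqn:chi}) splits. Taking $N = S$ gives $\Theta_{S/R} \cong S[i]$.
\end{proof}

\section{Admissible Homomorphisms} \label{sec:suff}

We use the Jacobi-Zariski sequence, localization and flat base change for Andr\'e-Quillen homology, together with the following facts.

\begin{enumerate}
\item[(F1)] For an essentially finite type homomorphism of noetherian rings, the cotangent complex is represented by a bounded above complex of finite free modules. We have $\AQ_i = 0$ for $i \geq 1$ for a localization of a polynomial ring, and for $i \geq 2$ for a field extension. Let $P \to A$ be a surjection of noetherian local rings, with kernel $I$ and residue field $k = P/\m$. Then $\AQ_1(A/P;k) = I/\m I$. The ideal $I$ is generated by a regular sequence iff $\AQ_2(A/P;k) = 0$, iff $\AQ_i(A/P;k) = 0$ for all $i \geq 2$. See \cite{An}, \cite{Qu} and \cite[(1.6)]{Av3}.
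\item[(F2)] Such a local surjection has a \emph{minimal model}. This is a semi-free resolution $P[Y] \to A$ with variables of negative degrees, finitely many in each degree, such that $\d(Y) \subseteq \m P[Y] + (Y)^2$. See \cite[Section 7.2]{Av2}.
\item[(F3)] Assume $\Q \subseteq P$. For any semi-free resolution $P[Y] \to A$ with variables of negative degrees, let $kY$ be the complex $\Omega^1_{P[Y]/P} \ot_{P[Y]} k$. It has basis $Y$, and its differential is the linear part of $\d$. Then $\AQ_i(A/P;k) = \HH^{-i}(kY)$, functorially in the resolution. See \cite[Section 9]{Qu}. In particular $\# Y_i = \beta_i$ for a minimal model.
\end{enumerate}

By the Jacobi-Zariski sequence of $K \to A \to k$, condition (b) of Definition \ref{dfn:adm} is equivalent to:
\begin{enumerate}
\item[(b$'$)] For every $\p$ and every odd $i$, the map $\AQ_i(A/K;k) \to \AQ_i(k/K;k)$ is injective, where $k = k(\p)$.
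\end{enumerate}
For a local surjection whose kernel is generated by a regular sequence, this condition at the maximal ideal says that the sequence is linearly independent in $\m/\m^2$.

\begin{lem} \label{lem:reduce}
Let $K$ be a noetherian ring, let $P$ be a localization of $K[t_1, \ldots, t_n]$, and let $P \to A$ be a surjection.
\begin{enumerate}
\item Each of the conditions \textup{(i)}, \textup{(ii)}, \textup{(iii)} of Theorem \textup{\ref{thm:B}} holds for $K \to A$ iff it holds for $P \to A$. Moreover $\Theta_{A/K} \cong \Theta_{A/P}[-n]$, and $\delta_{A/K} = \delta_{A/P} + n$ when these are defined.
\item Let $P'$ be a localization of a finitely generated polynomial ring over $P$, and put $A' := P' \ot_P A$. If $P \to A$ is admissible, then so is $P' \to A'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $i \geq 2$ the groups $\AQ_i(A/-;k)$ and $\AQ_i(k/-;k)$ are the same over $K$ and over $P$. In low degrees there is an exact sequence
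\[ 0 \to \AQ_1(A/K;k) \to \AQ_1(A/P;k) \to k^n \to \AQ_0(A/K;k) \to 0 . \]
This settles (i) and the formula for $\delta$.

The Koszul complex on the elements $t_j \ot 1 - 1 \ot t_j$ resolves $P$ over $P \ot_K P$. So $\Theta_{P/K} \cong P[-n]$, and by Lemma \ref{lem:tame} the morphism $\bc_{P/K}$ is always an isomorphism. In particular $\mu : \Theta_{A/P}[-n] \to \Theta_{A/K}$ is one. By Lemma \ref{lem:assoc}, $\bc_{A/K}$ is an isomorphism iff $\bc_{A/P}$ is.

(2) Let $\p' \in \Spec A'$ lie over $\p$, with residue fields $l \supseteq k$. By flat base change $\beta_i(\p') = \beta_i(\p)$, which gives (a) and (c). For $i \geq 2$, (F1) and the Jacobi-Zariski sequence give
\[ \AQ_i(k/P;k) \ot_k l \cong \AQ_i(l/P;l) \cong \AQ_i(l/P';l) . \]
The same holds for $A$ and $A'$. This gives (b).
\end{proof}

\begin{prop} \label{prop:cover}
Let $P \to A$ be an admissible surjection. There are finitely many multiplicative sets $\Sigma \subseteq P$, such that the sets $\Spec A_{\Sigma}$ cover $\Spec A$, and each $A_{\Sigma}/P_{\Sigma}$ has an exceptional finite model $P_\Sigma[Y]$. On $\Spec A_{\Sigma}$ the function $\delta$ equals $\sum_i \omega(i) \cdot \# Y_i$.
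\end{prop}

\begin{proof}
Suppose $\beta_2(\p) = 0$. On a basic open neighborhood of $\p$ the kernel is generated by a regular sequence $x_1, \ldots, x_c$, and the Koszul complex is a finite model. Let $\q$ be a prime of $A$ in this neighborhood, and let $\m$ be the maximal ideal of $P_{\q}$. By (b$'$) there are linear forms $\phi_j : \m/\m^2 \to k(\q)$ with $\phi_j(x_j) = 1$ and $\phi_j(x_l) = 0$ for $l \neq j$. Extend the Koszul complex to a resolution $T$ of $k(\q)$ with $T^0 = P_{\q}$. Then $\lambda := \phi_j \circ \d : T^{-1} \to k(\q)$ is the required derivation. So the model is exceptional.

By (a), all the other primes lie in $\Spec(\Q \ot A)$. As $A$ is noetherian, it remains to assume that $\Q \subseteq P$, and to find a suitable basic open neighborhood of a given prime $\p$. Let $m$ be as in (a). By (F3) the minimal model at $\p$ is finite, with variables of degrees $\geq -m$. After inverting an element outside $\p$, it is defined over $P$. Inverting another element, we can assume that $\HH^0(P[Y]) = A$, that $\HH^{-n}(P[Y]) = 0$ for $1 \leq n \leq m$, and that $\delta$ is constant.

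We claim that $P[Y] \to A$ is a quasi-isomorphism. If not, choose $\q \in \Spec A$ where it fails, and the least $n > m$ with $\HH^{-n}(P_{\q}[Y]) \neq 0$. Complete $P_{\q}[Y]$ to a resolution of $A_{\q}$ by adjoining a set $Z$ of variables of degrees $\leq -n-1$, such that $\d(Z_{n+1})$ minimally generates this cohomology module. In a cocycle of degree $-n-1$, the coefficients of the variables $Z_{n+1}$ give a relation among these generators, so they lie in the maximal ideal. Hence the complex $k(\q)(Y \cup Z)$ has no nonzero coboundaries in degree $-n-1$. It vanishes in degree $-n$. So $\beta_{n+1}(\q) \neq 0$, contradicting (a).

Fix $\q$ and put $k := k(\q)$. Let $r_i$ be the rank of the differential $kY_i \to kY_{i-1}$. Then $\beta_i(\q) = \# Y_i - r_i - r_{i+1}$. Now $\omega(i) + \omega(i-1)$ equals $2$ for even $i$, and $0$ for odd $i$. Therefore
\[ \delta(\q) = \delta(\p) - 2 \sum_{i \text{ even}} r_i . \]
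Since $\delta$ is constant, $kY$ has no nonzero coboundaries of odd degree.

Extend $P_{\q}[Y]$ to a resolution $T = P_{\q}[Y \cup X]$ of $k$, with variables of negative degrees. Let $i$ be odd, and suppose $a \in kY_i$ is a coboundary in $k(Y \cup X)$. Then $a$ is a cocycle of $kY$ whose class dies in $\AQ_i(k/P;k)$. By (b$'$) it is a coboundary in $kY$, so $a = 0$. Thus $Y_i$ is linearly independent modulo the coboundaries of $k(Y \cup X)$. For each $y \in Y_i$ we can choose a linear form on the degree $-i$ part of $k(Y \cup X)$ that vanishes on the coboundaries and on $Y_i \setminus \{y\}$, and is $1$ on $y$. Such a form is a derivation $\lambda : T \to k$ of the required kind.
\end{proof}

Let $P \to P'$ be a flat ring homomorphism, and put $A' := P' \ot_P A$. If $\til{A}$ is a K-flat resolution of $A$ over $P$, then $P' \ot_P \til{A}$ is one of $A'$ over $P'$. Adjunction gives natural isomorphisms
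\begin{equation} \label{eqn:flat}
\Rect_{A/P}(M,N) \cong \Rect_{A'/P'}(A' \ot_A M, N) \quad \text{for } M \in \D(A), \ N \in \D(A') .
\end{equation}

\begin{thm}[Sufficiency] \label{thm:suff}
Let $K \to A$ be admissible. Then condition \textup{(ii)} of Theorem \textup{\ref{thm:B}} holds, and $(\Theta_{A/K})_{\p} \cong A_{\p}[-\delta(\p)]$. If $\Dbf(A)$ has a strong generator, then \textup{(iii)} holds.
\end{thm}

\begin{proof}
By Lemma \ref{lem:reduce}(1) we may replace $K \to A$ with a surjection $P \to A$. Take multiplicative sets $\Sigma_1, \ldots, \Sigma_s$ as in Proposition \ref{prop:cover}. The finite \v{C}ech complex
\[ 0 \to A \to \bigoplus_a A_{\Sigma_a} \to \bigoplus_{a < b} A_{\Sigma_a \Sigma_b} \to \cdots \]
is exact, because at each prime one of the maps $A \to A_{\Sigma_a}$ is an isomorphism.

Let $M \in \Dbf(A)$. Consider the objects $C \in \D(A)$ for which the functor $\Rect_{A/P}(M, C \Lot{A} -)$ commutes with direct sums. They form a thick subcategory. By (\ref{eqn:flat}) and Proposition \ref{prop:model}, it contains every $A_{\Sigma_a}$-module. So it contains $A$, and $M$ is tame.

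The functors $\Dbf(A) \to \Dbf(A_{\Sigma_a})$ are essentially surjective, so they preserve strong generators. Thus, if $\Dbf(A)$ has a strong generator, the same argument shows that every $M \in \D(A)$ is tame.

Since $A$ is tame, Lemma \ref{lem:tame}(1) and (\ref{eqn:flat}) give, for $\Sigma = \Sigma_a$,
\[ \Theta_{A/P} \ot_A A_{\Sigma} \cong \Rect_{A/P}(A, A_{\Sigma}) \cong \Theta_{A_{\Sigma}/P_{\Sigma}} \cong A_{\Sigma}[-\delta] . \]
By faithfully flat descent along $A \to \prod_a A_{\Sigma_a}$, the module $\bigoplus_n \HH^n(\Theta_{A/P})$ is projective of rank $1$. Hence $\Theta_{A/P}$ is invertible, with the stated local form. The assertion about (iii) now follows from Theorem \ref{thm:tame}.

Finally let $B$ be an essentially finite type $A$-ring, and let $M \in \Dbf(B)$. Write $B$ as a quotient of a ring $A' = P' \ot_P A$ as in Lemma \ref{lem:reduce}(2). Then $M \in \Dbf(A')$ is tame over $P'$, by what we have just proved. By (\ref{eqn:flat}) and symmetry, $M$ is tame over $P$ as an object of $\D(A)$. Lemma \ref{lem:tame} gives (ii).
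\end{proof}

\section{The Square of a Residue Field} \label{sec:nec}

Until Lemma \ref{lem:point} (inclusive), $P \to A$ is a surjection of noetherian local rings with residue field $k$. We fix a minimal model $\til{A} = P[Y]$, and put $F := \til{A} \ot_P k = k[Y]$. Tor algebras are graded homologically, and $|t|$ is the homological degree of $t$. For a graded set $W$, let $\Gamma(W)$ be the tensor product of the exterior $k$-algebra on its odd part and the divided power $k$-algebra on its even part. We need three more facts.

\begin{enumerate}
\item[(F4)] Let $R$ be a noetherian local ring with residue field $k$. Then $\Tor^R(k,k)$ is an algebra with divided powers. Let $\pi_*(R)$ be the quotient of its augmentation ideal by products and higher divided powers. Any homogeneous lift $W$ of a basis of $\pi_*(R)$ gives $\Tor^R(k,k) = \Gamma(W)$. The dual of $\pi_*(R)$ is a graded Lie algebra, whose enveloping algebra is $\Ext_R(k,k)$. See \cite{GL}, \cite[Section 1]{Av1} and \cite[Sections 6.3 and 10.2]{Av2}. Moreover $\pi_i(R) \cong \AQ_i(k/R;k)$ for $i \leq 2$, and for all $i$ if $\opn{char} k = 0$; see \cite[Sections 6 and 7]{Qu}. All this is natural for surjections of local rings.
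\item[(F5)] The Hilbert series of $\Tor^F(k,k)$ is
\[ \prod_{i \text{ even}} (1 + t^{i+1})^{\# Y_i} \cdot \prod_{i \text{ odd}} (1 - t^{i+1})^{- \# Y_i} . \]
See \cite[Section 4]{Av1}.
\item[(F6)] If $A$ has finite projective dimension over $P$, and $Y$ is finite, then the kernel of $P \to A$ is generated by a regular sequence. See \cite{AH} and \cite[Section 3]{Av3}.
\end{enumerate}

Let $\til{k}$ be a semi-free DG $\til{A}$-ring resolving $k$. Put $E := \til{A} \ot_P \til{A}$, $G := \til{k} \ot_P \til{k}$ and $G' := \til{k} \ot_{\til{A}} \til{k} = G \Lot{E} \til{A}$. The homomorphism $G \to G'$ induces in cohomology the canonical map
\[ \phi : \mathcal{G} := \Tor^P(k,k) \to \mathcal{G}' := \Tor^A(k,k) . \]
By adjunction,
\begin{equation} \label{eqn:res}
\Sq_{A/P}(k) \cong \RHom_G(G',G) .
\end{equation}

\begin{lem} \label{lem:pi}
Assume the cohomology of $\Sq_{A/P}(k)$ is nonzero and bounded above. Then the kernel and the cokernel of $\pi_*(P) \to \pi_*(A)$ are finite dimensional, and the cokernel lies in odd degrees. If $\opn{char} k > 0$, the kernel also lies in odd degrees.
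\end{lem}

\begin{proof}
Choose homogeneous sets $W_1, W_2 \subseteq \mathcal{G}$ lifting bases of the kernel and of a complement of it. Choose $W_3 \subseteq \mathcal{G}'$ lifting a basis of the cokernel. By (F4),
\[ \mathcal{G} = \Gamma(W_1) \ot_k \Gamma(W_2) \quad \text{and} \quad \mathcal{G}' = \Gamma(\phi W_2) \ot_k \Gamma(W_3) . \]
The image of the dual of $\phi$ is the enveloping algebra of the image of the map of Lie algebras. By the Poincar\'e-Birkhoff-Witt theorem it has the same Hilbert series as $\Gamma(W_2)$. So the image of $\phi$ is exactly $\Gamma(\phi W_2)$. Subtracting elements of $\Gamma(W_2)$ from those of $W_1$, we can assume that $\phi(W_1) = 0$. As a $\mathcal{G}$-module, $\mathcal{G}'$ is then a direct sum of shifted copies of $\bar{\mathcal{G}} := k \ot_{\Gamma(W_1)} \mathcal{G}$, indexed by a basis of $\Gamma(W_3)$.

As an algebra, $\Gamma(W_1)$ is the tensor product of a finite or infinite sequence of algebras $k[t_j]/(t_j^{e_j})$, where $2 \leq e_j \leq \infty$. An odd element of $W_1$ contributes one factor with $e_j = 2$. An even element contributes one polynomial factor in characteristic $0$, and infinitely many factors with $e_j = p$ in characteristic $p$.

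Let $\mathcal{G}_n := \mathcal{G}/(t_1, \ldots, t_n)$, and let $c_n$ be the number of polynomial factors among the first $n$. A computation for each factor shows that $\Ext_{\mathcal{G}}(\mathcal{G}_n, \mathcal{G})$ is concentrated in $\Ext^{c_n}$. There it is a copy of $\mathcal{G}_n$, generated in homological degree
\[ a_n := \sum_{j \leq n, \ e_j < \infty} (e_j - 1) |t_j| \ - \sum_{j \leq n, \ e_j = \infty} |t_j| . \]

Consider the Eilenberg-Moore spectral sequence with second page $\Ext_{\mathcal{G}}(\mathcal{G}',\mathcal{G})$. It comes from a complete and exhaustive filtration of (\ref{eqn:res}). When the second page is concentrated in a single Ext degree, it therefore computes the cohomology of (\ref{eqn:res}); see \cite[Section 5.5]{We}.

Suppose there are infinitely many $t_j$. Then $c_n \to \infty$ or $a_n \to \infty$. So in each bidegree $\Ext_{\mathcal{G}}(\mathcal{G}_n, \mathcal{G})$ vanishes for large $n$. As $\bar{\mathcal{G}} = \varinjlim \mathcal{G}_n$, the Milnor sequence gives $\Ext_{\mathcal{G}}(\bar{\mathcal{G}}, \mathcal{G}) = 0$. The second page is then zero, and so is $\Sq_{A/P}(k)$. This contradicts the assumption, and proves the assertions about the kernel.

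So $\bar{\mathcal{G}} = \mathcal{G}_n$ for some $n$, and the second page is concentrated in $\Ext^{c_n}$. Each basis element $b$ of $\Gamma(W_3)$ contributes a nonzero class to the cohomology of (\ref{eqn:res}), in cohomological degree $c_n - a_n + |b|$. These degrees are bounded, so $\Gamma(W_3)$ is finite dimensional. Hence $W_3$ is finite and odd.
\end{proof}

\begin{lem} \label{lem:point}
Under the assumption of Lemma \textup{\ref{lem:pi}}, the set $Y$ is finite, $\# Y_i = \dim \AQ_i(A/P;k)$ for all $i$, and condition \textup{(b)} holds at the maximal ideal. If $\opn{char} k > 0$, then $\AQ_2(A/P;k) = 0$.
\end{lem}

\begin{proof}
In characteristic $0$ this follows from Lemma \ref{lem:pi}, (F3), (F4) and the Jacobi-Zariski sequence of $P \to A \to k$.

Let $\opn{char} k = p > 0$. Since $F \Lot{E} \til{A} \cong k$, we have
\[ k \Lot{F} k \cong k \Lot{E} \til{A} \cong k \Lot{G} G' . \]
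So there is a first quadrant spectral sequence converging to $\Tor^F(k,k)$, with second page
\[ \Tor^{\mathcal{G}}(k, \mathcal{G}') = \Tor^{\Gamma(W_1)}(k,k) \ot_k \Gamma(W_3) . \]
The sets $W_1$ and $W_3$ are finite and odd. Hence $\sum_{i \leq n} \dim \Tor_i^F(k,k)$ is bounded by a polynomial in $n$. By (F5), $Y$ has only finitely many odd variables.

The algebra $\HH(F) = \Tor^P(A,k)$ can also be computed from Tate's resolution of $k$ over $P$, which has divided powers \cite{Ta}. So each of its classes $z$ of positive even homological degree satisfies $z^p = p! \, z^{(p)} = 0$. If $y \in Y$ is even, then $y^p$ is a cocycle of $F$. It follows that $y^{p^2}$ is a coboundary.

Set all the odd variables equal to zero. The coboundaries of $F$ then map into the ideal generated by the images of the $\d y$, for $y$ odd. These are finitely many polynomials without constant term, so they involve only finitely many variables. The ideal contains a power of every even variable. Therefore $Y$ is finite.

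Now $F$ is a finite module over the polynomial ring generated by the $y^{p^2}$, for $y$ even, and its differential is linear over this ring. These generators act by zero on $\HH(F)$. So $\Tor^P(A,k)$ is finite dimensional. By (F6) the kernel of $P \to A$ is generated by a regular sequence, and $P[Y]$ is its Koszul complex. Condition (b) holds for $i = 2$ by Lemma \ref{lem:pi} and (F4). It holds for even $i \geq 4$ because $\AQ_{i-1}(A/P;k) = 0$.
\end{proof}

The next lemma will give the uniform bound in condition (a).

\begin{lem} \label{lem:gor}
Let $k$ be a field, and let $F = k[Y]$ be a DG ring on finitely many variables of negative degrees, with $\d(Y) \subseteq (Y)^2$. Put $\delta := \sum_i \omega(i) \cdot \# Y_i$.
\begin{enumerate}
\item $\RHom_F(k,F) \cong k[-\delta]$.
\item Let $m \geq 0$ satisfy $\sum_{i \leq m} \omega(i) \cdot \# Y_i = \delta$. Assume there is a morphism $Z \to k$ in $\D(F)$, with $Z$ semi-free on finitely many elements of degrees $\geq -m$, such that $\Ext_F(k,F) \to \Ext_F(Z,F)$ is nonzero. Then $Y_i = \varnothing$ for all $i > m$.
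\end{enumerate}
\end{lem}

\begin{proof}
List the variables $y_1, \ldots, y_r$ by nonincreasing degree, and put $F_j := F/(y_1, \ldots, y_j)$. The variable $y = y_j$, of degree $-i$, is a cocycle of $F_{j-1}$, and $F_{j-1}$ is semi-free over $k[y]$. We claim that
\[ \RHom_{F_{j-1}}(F_j, F_{j-1}) \cong F_j[-\omega(i)] \quad \text{in } \D(F_j) . \]
For even $i$ this is Lemma \ref{lem:one}(1). For odd $i$ we apply Lemma \ref{lem:one}(2) to $X = F_{j-1}$. Up to sign, $\partial$ is induced by the operator that sends a polynomial $z$ in $y_{j+1}, \ldots, y_r$ to the coefficient of $y$ in $\d z \in F_{j-1}$. Since $\d(Y) \subseteq (Y)^2$, this operator does not lower the length of monomials. In a fixed degree $n$ the length is bounded. Since $Y$ is finite, the least length in degree $n - s(i+1)$ tends to infinity with $s$. So $\partial^s$ with target $\HH^n(F_j)$ vanishes for large $s$, and the claim follows.

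By induction $\RHom_F(F_j,F) \cong F_j[-\delta_j]$ in $\D(F_j)$, where $\delta_j$ is the contribution of the first $j$ variables to $\delta$. Taking $j = r$ gives (1).

For (2), let $\bar{F}$ be the quotient of $F$ by the variables of degrees $\geq -m$. By assumption $\RHom_F(\bar{F},F) \cong \bar{F}[-\delta]$. The kernel of $\bar{F} \to k$ lies in degrees $< -m$, so $Z \to k$ factors through $\bar{F}$. Hence $\Ext_F(k,F) \to \Ext_F(\bar{F},F)$ is nonzero. By adjunction and (1), this says that
\[ \Hom_{\D(\bar{F})}(k, \bar{F}) \to \HH^0(\bar{F}) = k \]
is nonzero. So $1 \in \HH(\bar{F})$ is in the image of an $\HH(\bar{F})$-linear map from $k$, which forces $\HH(\bar{F}) = k$. But the first variable of $\bar{F}$, if there were one, would be a cocycle that is not a coboundary.
\end{proof}

\begin{thm}[Necessity] \label{thm:nec}
In the situation of Theorem \textup{\ref{thm:B}}, condition \textup{(ii)} implies that $K \to A$ is admissible.
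\end{thm}

\begin{proof}
By Lemma \ref{lem:reduce}(1) we may replace $K \to A$ with a surjection $P \to A$. Put $\Theta := \Theta_{A/P}$. Choose a semi-free resolution $\til{A}$ of $A$ over $P$, with variables of negative degrees, finitely many in each degree. Put $E := \til{A} \ot_P \til{A}$ and $F(\p) := \til{A} \ot_P k(\p)$. The minimal model at $\p$ maps quasi-isomorphically to $\til{A}_{\p}$. So its fiber $k(\p)[Y]$ maps quasi-isomorphically to $F(\p)$, compatibly with the augmentations.

\medskip \noindent
\emph{Step 1: the conditions at each prime.}
Fix $\p$ and let $k := k(\p)$. Apply (ii) to $B = A_{\p}$ and the module $A_{\p} \oplus k$. Taking direct summands, $\bc_{A/P}$ is an isomorphism for $(k,k)$ and $(A_{\p},k)$. For $M, N \in \D(A_{\p})$ the trace morphisms
\[ \Rect_{A_{\p}/P}(M,N) \to \Rect_{A/P}(M,N) \quad \text{and} \quad \Rect_{A_{\p}/A}(M,N) \to M \Lot{A} N \]
are isomorphisms by adjunction, and they commute with $\bc_{A/P}$. Also $A \Lot{P} k = A_{\p} \Lot{P} k$. Thus $\ev_{k,k}$ and $\ev_{A,k}$ are isomorphisms.

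By (\ref{eqn:flat}), $\Sq_{A_{\p}/P_{\p}}(k) \cong \Theta \Lot{A} k \Lot{A} k$. This is nonzero and bounded above, so Lemma \ref{lem:point} applies. It gives (b) and the second half of (a). It also shows that the minimal model at $\p$ is finite, with $\# Y_i = \beta_i(\p)$. By Lemma \ref{lem:gor}(1),
\[ \Theta \Lot{A} k \cong \RHom_E(A, F(\p)) \cong \RHom_{F(\p)}(k, F(\p)) \cong k[-\delta(\p)] . \]
Since $\Theta$ is invertible, (c) holds.

\medskip \noindent
\emph{Step 2: the uniform bound.}
By noetherian induction it is enough to prove this: for every prime $\q$ there are an integer $m$ and a nonempty open set $U \subseteq \Spec(A/\q)$, such that $\beta_i(\p) = 0$ for all $\p \in U$ and $i > m$.

Let $C \to A$ be a semi-free resolution over $E$, with basis in degrees $\leq 0$, finite in each degree. Let $C_n \subseteq C$ be the DG submodule generated by the basis elements of degrees $\geq -n$. Consider the restriction map
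\[ \psi_n : \Theta = \Hom_E(C,E) \to \Hom_E(C_n,E) . \]
Using the second tensor factor $\til{A} \to E$, we view it as a morphism in $\D(\til{A}) \simeq \D(A)$. Its source and target are bounded above, with finitely generated cohomology modules.

The morphism $\ev_{A,k(\p)}$ is an isomorphism, and $C_n$ is finite semi-free. Therefore $\psi_n \Lot{A} k(\p)$ is identified with the restriction map $\Hom_E(C,F(\p)) \to \Hom_E(C_n,F(\p))$. In other words it is the map
\begin{equation} \label{eqn:detect}
\RHom_{F(\p)} \bigl( k(\p), F(\p) \bigr) \to \RHom_{F(\p)} \bigl( F(\p) \ot_E C_n, F(\p) \bigr) .
\end{equation}
The complex $\Hom_E(C,F(\q))$ is the limit of the surjective tower $\Hom_E(C_n,F(\q))$, whose terms are finite dimensional in each degree. So cohomology commutes with this limit. Hence we can fix $n$ such that (\ref{eqn:detect}) is nonzero on $\HH^{\delta(\q)}$ for $\p = \q$. Choose $m \geq n$ with $\beta_i(\q) = 0$ for all $i > m$.

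Represent $\psi_n$ by a map of bounded above complexes of finite free $A$-modules, and represent the cotangent complex by such a complex. Any finitely many matrices over the domain $A/\q$ have constant rank on some nonempty open set $U \subseteq \Spec(A/\q)$. So we can arrange that, for all $\p \in U$, the map (\ref{eqn:detect}) is nonzero on cohomology, and $\beta_i(\p) = \beta_i(\q)$ for $i \leq m$. By (c),
\[ \sum_{i \leq m} \omega(i) \beta_i(\p) = \delta(\q) = \delta(\p) . \]
Transport $F(\p) \ot_E C_n \to k(\p)$ along the quasi-isomorphism $k(\p)[Y] \to F(\p)$. Its source is still finitely built from free modules on generators of degrees $\geq -m$. Lemma \ref{lem:gor}(2) now gives $\beta_i(\p) = 0$ for all $i > m$.
\end{proof}

This completes the proof of Theorem \ref{thm:B}.

\section{Special Cases and Examples} \label{sec:examples}

In the two corollaries, $K \to A$ is an essentially finite type homomorphism of noetherian rings, factored as $K \to P \to A$ as in Lemma \ref{lem:reduce}.

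\begin{cor}
Assume that $A$ is locally of finite flat dimension over $K$, or that all closed points of $\Spec A$ have positive residue characteristic. Then $K \to A$ is admissible iff, for every $\p$, the kernel of $P_{\p} \to A_{\p}$ is generated by a regular sequence that is linearly independent in $\p P_{\p} / \p^2 P_{\p}$.
\end{cor}

\begin{proof}
In both cases (a) is equivalent to the kernel being locally generated by a regular sequence. In the first case this is Avramov's theorem \cite[(1.3)]{Av3}. In the second case it follows from (F1) at the closed points. Then (c) is automatic, and (b$'$) is the linear independence.
\end{proof}

\begin{cor} \label{cor:regular} \mbox{}
\begin{enumerate}
\item Assume $A$ is regular. Then $K \to A$ is admissible iff the following hold: for every $\p \in \Spec A$ the local ring of $K$ under $\p$ is a complete intersection; its codimension is a locally constant function of $\p$; and this codimension is zero when $\opn{char} k(\p) > 0$.
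\item Assume $K$ is regular. Then $K \to A$ is admissible iff $A$ is regular.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By (F1), $\AQ_i(k/A;k) = 0$ for $i \geq 2$. So (b) holds, and $\beta_2(\p) = \dim \AQ_2(k/K;k)$. By \cite[(1.5)]{Av3}, the cotangent complex is perfect iff these local rings of $K$ are complete intersections, and in that case $\beta_i = 0$ for $i > 2$. Then $\beta_2(\p)$ is the codimension, and $\delta = (\beta_0 - \beta_1 + \beta_2) + 2 \beta_2$. The bracket is the rank of the cotangent complex, so it is locally constant.

(2) Here $\AQ_2(k/K;k) = 0$. So (b) forces $\AQ_2(k/A;k) = 0$, and $A$ is regular by (F1). The converse follows from (1).
\end{proof}

\begin{exa}
Let $k$ be a field. For $K = k[x,s,t]/(x^2) \to k$ we have $\beta_1 = 3$, $\beta_2 = 1$, and all other $\beta_i$ vanish. So $\delta = 0$. By Corollary \ref{cor:regular} this homomorphism is admissible iff $\opn{char} k = 0$. This is the example in the Introduction.

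The homomorphism $k \to k[x]/(x^2)$ satisfies (a) and (c), but not (b). In characteristic $0$, the homomorphism $k[x,y]/(xy) \to k[y]$ satisfies (a) and (b), but not (c): $\delta$ equals $2$ at the origin and $0$ elsewhere.
\end{exa}

\begin{exa} \label{exa:bad}
We construct an admissible surjection $P \to A$ for which condition (iii) fails. Let $k$ be a countable field. For $n \geq 1$ put
\[ P_n := k[x,u_n,v_n] / (u_n^{2n+2} - v_n^{2n+3} - x u_n) \quad \text{and} \quad A_n := P_n/(x) . \]
Then $P_n$ is free over $k[x]$, and $\Spec A_n$ is a geometrically integral curve. Let $P'$ be the tensor product of all the $P_n$ over $k[x]$. Let $A$ be the localization of $P'/(x) = \bigotimes_n A_n$ at the complement of the union of the primes $\p_n := (u_n,v_n)$. By Hochster's theorem \cite[Proposition 1]{Ho}, $A$ is a noetherian domain whose maximal ideals are the $\p_n A$, and its local rings at these ideals are local rings of the curves $A_n$ over extension fields of $k$. So $A$ has dimension $1$.

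Let $P$ be the $x$-adic completion of the corresponding localization of $P'$. Then $x$ is a nonzerodivisor of $P$ and $P/(x) = A$, so $P$ is noetherian. The local rings $P_{(x)}/(x^2)$ and $P_{\p_n}/(x^2,u_n,v_n)$ are flat over $k[x]/(x^2)$, and their maximal ideals are generated by $x$. So $x \notin \p^2 P_{\p}$ for every $\p \in \Spec A$. Hence $P \to A$ is admissible.

Let $S := P[y]$ with $\d y = x$, and let $M_n := A/(u_n^{n+1}, v_n)$. Let $N_n$ be obtained from $S$ by adjoining exterior variables $e_1, e_2$ of degree $-1$, and a divided power variable $T$ of degree $-2$, with
\[ \d e_1 = u_n^{n+1}, \qquad \d e_2 = v_n, \qquad \d T = u_n^{n+1} e_1 - v_n^{2n+2} e_2 - u_n y . \]
The complex $A \ot_S N_n$ is the flat base change, along $A_n \to A$, of Tate's free resolution \cite[Theorem 4]{Ta} of $A_n/(u_n^{n+1}, v_n)$. So $N_n$ is a semi-free resolution of $M_n$ over $S$.

Apply Lemma \ref{lem:one}(2) to $X = M_n \ot_P N_n$. The differential of $\bar{X} = M_n \ot_S N_n$ is zero. The formula for $\d T$ shows that $\partial$ is $\pm u_n$ times the operator $T^{(s)} \mapsto T^{(s-1)}$. So the image of $\partial^s$ in $\HH^0(\bar{X}) = M_n$ is $u_n^s M_n$. It is nonzero exactly when $s \leq n$.

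Now put $M := \bigoplus_n M_n$ and $N := \bigoplus_n N_n$. The tower $\HH^{-2s}(M \ot_S N)$ consists of countable groups, and it is not Mittag-Leffler. By \cite{Gr} such a tower has nonzero $\varprojlim^1$. So the morphism
\[ (M \ot_S N)[1] \to \Rect_{S/P}(M,N) \]
of (\ref{eqn:norm}) is not an isomorphism. As a morphism of triangulated functors in $N$, it is an isomorphism at $N = S$, since there $\partial = 0$ for degree reasons. Its source commutes with direct sums, so its target does not. Thus $M$ is not tame, and (iii) fails by Theorem \ref{thm:tame}.
\end{exa}

\end{document}
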